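\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\la}{\langle}

\title[Sharp Beckner's Inequality]{On Sharp Beckner's Inequality on Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Beckner's inequality, and its dual logarithmic Hardy-Littlewood-Sobolev inequality, hold with the optimal leading constant and with no additive constant on all complex and quaternionic projective spaces and on the Cayley plane. Apart from the projective lines, which are spheres, constants are the only extremals. For the Paneitz operator of $\mathbb{CP}^2$ the result reads
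$$\ln\Big(\frac{1}{|\mathbb{CP}^2|}\int_{\mathbb{CP}^2}e^{4(u-\bar u)}dv\Big)\le\frac{1}{8\pi^2}\int_{\mathbb{CP}^2}uP_4u\,dv .$$
On real projective spaces the corresponding statement is the even case of the Chang-Yang conjecture. The proof combines the second variation, expanded in Jacobi polynomials, with a bound on the center of mass of a minimizer. On the projective planes this bound comes from averaging the Euclidean inequality over all affine charts.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X$ be a closed Riemannian manifold of dimension $N$. Let $P$ be a non-negative self-adjoint elliptic operator on $X$ with leading part $(-\Delta)^{N/2}$, whose kernel consists of the constants. The higher order Moser-Trudinger-Onofri inequality states that
\begin{equation}\label{general}
\ln\Big(\frac1{|X|}\int_Xe^{N(u-\bar u)}dv\Big)\le\frac{N}{2(N-1)!\,|\mathbb S^N|}\int_XuPu\,dv+C,\qquad u\in H^{N/2}(X),
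\end{equation}
where $\bar u$ is the average of $u$; see \cite{Adams,BCY,Fontana,Okikiolu}. The coefficient of the energy is optimal and is the same for all $X$. The best additive constant $C\ge0$ is a global quantity, and the problem is to find it together with the extremals. Okikiolu \cite{Okikiolu} gave a general criterion for extremals to exist, but they have been identified in few cases.

For the conformally covariant operator on $\mathbb S^N$ one has $C=0$. This is due to Onofri \cite{Onofri} for $N=2$ and to Beckner \cite{Beckner} in general; see also Carlen and Loss \cite{CL}. For flat two-dimensional tori we refer to Lin and Lucia \cite{LL}. The Chang-Yang conjecture (see \cite{CY87,CY95}) asserts that on $\mathbb S^N$ the coefficient of the energy can be halved, still with $C=0$, when $e^{Nu}$ has its center of mass at the origin. It was proved by Gui and Moradifam \cite{GM} for $N=2$ and recently by Gui, Li, Wei and Ye \cite{GLWY} for $N\ge3$. Applied to even functions, these theorems give $C=0$ on $\mathbb{RP}^N$.

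In this paper we solve the problem on the remaining compact symmetric spaces of rank one. Let $X=\F\mathbb P^n$, where $\F=\mathbb R,\mathbb C,\mathbb H$ and $n\ge2$, or $\F=\mathbb O$ and $n=2$. Put
\begin{equation*}
b=\frac{\dim_{\mathbb R}\F}2,\qquad a=nb=\frac N2,\qquad \ell=a+b,\qquad \Lambda=\frac{\Gamma(a)\Gamma(\ell)}{\Gamma(b)}.
\end{equation*}
We give $X$ its standard metric $g$ of diameter $\pi$. From now on, integrals over $X$ are taken with respect to the normalized volume. The eigenvalues of $-\Delta$ are $\lambda_k=k(k+\ell-1)$, with eigenspaces $\cH_k$. Let $P_X$ vanish on constants and act on $\cH_k$, $k\ge1$, as multiplication by
$$\frac{\Gamma(k+a)\Gamma(k+\ell)}{\Gamma(k)\Gamma(k+b)}.$$
When $N$ is even, in particular when $\F\ne\mathbb R$, this is the differential operator
\begin{equation*}
P_X=\prod_{j=0}^{a-1}\big(-\Delta+j(\ell-1-j)\big).
\end{equation*}
As on the sphere, which corresponds to $b=a$, its Green function is an affine function of the logarithm of the chordal distance. Consider the functional
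\begin{equation*}
J_\alpha(u)=\frac\alpha2\int_XuP_Xu+\Lambda\int_Xu-\frac\Lambda N\ln\int_Xe^{Nu},
\end{equation*}
whose critical points solve the $Q$-curvature type equation
\begin{equation}\label{meanfield}
\alpha P_Xu+\Lambda\Big(1-\frac{e^{Nu}}{\int_Xe^{Nu}}\Big)=0\quad\text{on }X.
\end{equation}
Since $\Lambda|X|=(4\pi)^a\Gamma(a)=(N-1)!\,|\mathbb S^N|$, the inequality $J_1\ge0$ is \eqref{general} with $C=0$. We prove the following.

\begin{theorem}\label{main}
If $\alpha\ge1$, then $J_\alpha(u)\ge0$ for all $u\in H^{N/2}(X)$, with equality only for constant functions. If $0<\alpha<1$, then $\inf J_\alpha=-\infty$.
\end{theorem}

The theorem is new for $\F=\mathbb C,\mathbb H,\mathbb O$. We keep the known real case because the same proof covers it. To our knowledge, the best constant $C$ in \eqref{general} had not been found on any manifold which is not locally conformally flat.

On $\mathbb{CP}^2$ we have $\mathrm{Ric}=\frac32g$. Hence $P_X=\Delta^2-\Delta$ is the Paneitz operator $P_4$, the $Q$-curvature is $\frac32$, and $\Lambda=2$.

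\begin{corollary}\label{cp2}
The inequality
$$\frac\beta2\int_{\mathbb{CP}^2}uP_4u+\frac32\int_{\mathbb{CP}^2}u-\frac38\ln\int_{\mathbb{CP}^2}e^{4u}\ge0$$
holds for all $u\in H^2(\mathbb{CP}^2)$ if and only if $\beta\ge\frac34$.
\end{corollary}

For $\beta\ge1$ this follows from the existence theorem of Chang and Yang \cite{CY95} and the theorem of V\'etois \cite{Vetois} on the uniqueness of metrics of constant $Q$-curvature. For $\beta<1$ the Euler-Lagrange equation is no longer the constant $Q$-curvature equation, and that argument does not apply.

We will obtain Theorem \ref{main} from its dual form. For a probability density $f$ on $X$, let $\Ent(f)=\int_Xf\ln f$.

\begin{theorem}\label{hls}
For every probability density $f$ on $X$ with finite entropy,
\begin{equation*}
N\iint\big(f(x)-1\big)\big(f(y)-1\big)\ln\frac1{\sin\frac12\dist(x,y)}\,dx\,dy\le\Ent(f),
\end{equation*}
with equality only for $f=1$. The constant $N$ cannot be increased.
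\end{theorem}

As in \cite{GLWY}, we pass to subcritical minimizers and use their stability. We sum the second variation over the coordinates of the standard embedding and their gradient fields. This device goes back to Lawson and Simons \cite{LS} and, for sharp inequalities, to Frank and Lieb \cite{FL}. It finishes the proof at once if the center of mass of the minimizer vanishes. On the sphere this is either assumed or arranged by a conformal map. Here there is no constraint, and every conformal map is an isometry.

We therefore prove that the center of mass is small, and that a small center of mass is enough. For $n\ge3$ the smallness follows from an identity of Kazdan-Warner type \cite{KW}. For the projective planes that argument gives nothing, and we use the energy instead. We apply the sharp Euclidean inequality in each affine chart and average over the charts with a linear weight. The resulting error term is exactly the quantity which the Kazdan-Warner identity computes. Our method concerns minimizers, and it does not decide whether every solution of \eqref{meanfield} with $\alpha=1$ is constant.

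Section 2 contains the facts on $X$ that we need and the first and second order conditions for a minimizer. Section 3 contains the bound on the center of mass (Theorem \ref{center}). Theorems \ref{main} and \ref{hls} are proved in Section 4. The proofs of two auxiliary results (Lemmas \ref{exist} and \ref{average}) are left to the appendices.

\section{Preliminaries and some basic identities}

We first recall the matrix model of $X$; see \cite{FK} for the algebra and \cite{Gangolli} for the harmonic analysis.

Let $\cJ$ be the space of Hermitian $(n+1)\times(n+1)$ matrices over $\F$, with $Y\circ Z=\frac12(YZ+ZY)$ and $\la Y,Z\ra=\tr(Y\circ Z)$. The trilinear form $\la Y\circ Z,W\ra$ is symmetric. We have
$$X=\{x\in\cJ:\ x^2=x,\ \tr x=1\},\qquad g=2\la\cdot,\cdot\ra,\qquad \la x,y\ra=\cos^2\tfrac12\dist(x,y).$$
The automorphisms of $\cJ$ act transitively on the pairs of points at any given distance. Every $Y\in\cJ$ can be written as $\sum_{i=0}^n\mu_iv_i$ with real eigenvalues $\mu_i$, where $v_i\in X$, $v_i\circ v_j=0$ for $i\ne j$, and $\sum v_i=I$. In particular $\la x,Y^2\ra\ge0$ for $x\in X$. The traceless part of $Y$ is denoted by $Y^\circ$.

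We regard tangent vectors as elements of $\cJ$. Then
\begin{equation}\label{grad}
\nabla\la Y,x\ra=x\circ Y-\la Y,x\ra x,\qquad \Delta x=bI-\ell x,
\end{equation}
and so
\begin{equation}\label{gamma}
g\big(\nabla\la Y,x\ra,\nabla\la Z,x\ra\big)=\la Y\circ Z,x\ra-\la Y,x\ra\la Z,x\ra.
\end{equation}
The space $\cH_1$ consists of the functions $\la Y,x\ra$ with $\tr Y=0$.

Put
$$\sigma(x,y)=1-\la x,y\ra,\qquad K(x,y)=-\ln\sigma(x,y).$$
For fixed $y$, the variable $\sigma$ has the Beta$(a,b)$ distribution. The integral operator with kernel $F(\sigma)$ acts on $\cH_k$ as multiplication by $\int F(\sigma)\phi_k(\sigma)$, where
$$\phi_k(\sigma)={}_2F_1(-k,k+\ell-1;a;\sigma)$$
is the normalized Jacobi polynomial. Termwise integration and the Pfaff-Saalsch\"utz formula give, for $s<a$,
$$\int\sigma^{-s}\phi_k(\sigma)=\frac{\Gamma(a-s)\Gamma(\ell)}{\Gamma(a)\Gamma(\ell-s)}\cdot\frac{(s)_k(b)_k}{(a)_k(\ell-s)_k}.$$
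Differentiating at $s=0$, we find that the eigenvalues of $K$ are
\begin{equation}\label{kappa}
\kappa_0=\psi(\ell)-\psi(a),\qquad \kappa_k=\frac{(k-1)!\,(b)_k}{(a)_k(\ell)_k}>0\quad(k\ge1),
\end{equation}
where $\psi=\Gamma'/\Gamma$. Thus $P_X=\Lambda K^{-1}$ on functions of mean zero.

Define
$$\cE(h)=\iint K(x,y)h(x)h(y),\qquad \cF_\gamma(f)=\Ent(f)-\gamma\,\cE(f-1),$$
where $f$ ranges over the probability densities of finite entropy. The inequality in Theorem \ref{hls} is $\cF_a\ge0$.

\begin{lemma}\label{exist}
For $0<\gamma<a$, the functional $\cF_\gamma$ has a minimizer. For $0<\gamma\le a$, every minimizer $f$ is positive and $C^1$, and
\begin{equation}\label{EL}
\nabla f=2\gamma f\,\nabla Kf.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{appA}. For $x\ne y$, the projective line through $x$ and $y$ is represented by
$$L(x,y)=\frac{x+y-2x\circ y}{\sigma(x,y)}.$$
After an automorphism, $x$ and $y$ are real matrices and $L$ is the orthogonal projection onto the sum of their ranges. Hence
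\begin{equation}\label{line}
L^2=L,\qquad\tr L=2,\qquad x\circ L=x,\qquad y\circ L=y.
\end{equation}
By \eqref{grad} and \eqref{line}, both $x$ and $L(x,y)$ are orthogonal to $T_xX$, and $\la x,L\ra=1$. By \eqref{grad} we also have
\begin{equation}\label{twopoint}
\nabla_xK+\nabla_yK=x+y-L(x,y).
\end{equation}

To a probability density $f$ we attach the matrices
$$M=\int xf(x),\qquad \bar L=\iint L(x,y)f(x)f(y).$$
On the space $V$ of traceless matrices we use the inner product $y\cdot z=\frac{n+1}n\la y,z\ra$ and its norm $|\cdot|$. Then $\xi(x)=x^\circ$ is a unit vector. The \emph{center of mass} of $f$ is $m=M^\circ=\int\xi f$. We put
\begin{equation*}
r=|m|,\qquad \Theta=\iint K(x,y)\,\big(\xi(x)-m\big)\cdot\big(\xi(y)-m\big)f(x)f(y).
\end{equation*}

\begin{lemma}\label{variation}
Let $0<\gamma\le a$ and let $f$ be a minimizer of $\cF_\gamma$. Then
\begin{equation}\label{KW}
\gamma\bar L=(2\gamma-\ell)M+bI,
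\end{equation}
\begin{equation}\label{upper}
\frac\Theta{\kappa_1}\le1+\frac{n-3}2r^2.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\int\nabla f=-\int f\Delta x=\ell M-bI$. By \eqref{EL}, \eqref{twopoint} and symmetry in $x$ and $y$, the same integral equals $\gamma(2M-\bar L)$. This proves \eqref{KW}.

For continuous $\cJ$-valued functions $h,h'$ of mean zero, let
$$H(h,h')=\int\Big\la\frac hf-2\gamma Kh,\ h'\Big\ra.$$
This form is symmetric. It is non-negative, since $H(h,h)$ is the sum of the second variations of $\cF_\gamma$ along the components of $h$. We use the functions
$$h_1=\nabla f+f(bI-\ell x),\qquad h_2=(x-M)f.$$
Both have mean zero, as $\la Y,h_1\ra=\operatorname{div}(f\nabla\la Y,x\ra)$. The last formula also gives $Kh_1(x)=-\int\nabla_yK(x,y)f(y)\,dy$. So by \eqref{EL} and \eqref{twopoint},
$$\frac{h_1}f-2\gamma Kh_1=(2\gamma-\ell)x-2\gamma\int L(x,y)f(y)\,dy+\text{const}.$$
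The constant does not contribute to $H$, and $\nabla f$ is orthogonal to the other two terms. Using \eqref{line} and \eqref{KW}, we obtain
\begin{align*}
H(h_1,h_1)&=(2\gamma-\ell)(b-\ell)-2\gamma(2b-\ell)=a\ell-2\gamma b,\\
H(h_1,h_2)&=(2\gamma-\ell)(1-\tr M^2)-2\gamma\big(1-\la M,\bar L\ra\big)=(2\gamma-\ell)\tr M^2+b-a,\\
H(h_2,h_2)&=1-\tr M^2-\frac{2\gamma a}\ell\Theta.
\end{align*}
Since $\tr M^2=(b+ar^2)/\ell$, it follows that
$$0\le H(h_1+\ell h_2,h_1+\ell h_2)=2\gamma b+a(4\gamma-3\ell)r^2-2\gamma a\ell\,\Theta.$$
Now $\kappa_1=b/(a\ell)$ and $\gamma\le a$, so
$$\frac\Theta{\kappa_1}\le1+n\Big(2-\frac{3\ell}{2\gamma}\Big)r^2\le1+\frac{n-3}2r^2.\qedhere$$
\end{proof}

\section{Estimates on the center of mass}

Inequality \eqref{upper} is an equality for $f=1$. We will show in Section 4 that it fails for all other densities whose center of mass is small enough. The relevant measure of size is
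\begin{equation*}
\rho=\max_{v\in X}m\cdot\xi(v)=\frac{n+1}n\,\mu_0,
\end{equation*}
where $\mu_0\ge0$ is the largest eigenvalue of $m$.

\begin{theorem}\label{center}
Let $0<\gamma\le a$ and let $f$ be a minimizer of $\cF_\gamma$. Then
\begin{equation*}
\rho\le\begin{cases}\dfrac2{n(n-1)}&\text{if }n\ge3,\\[2mm] 0.24&\text{if }n=2.\end{cases}
\end{equation*}
\end{theorem}

For $n=2$ we need the sharp inequality on $\mathbb R^N$. Recall that $N=2a$.

\begin{lemma}[Carlen and Loss \cite{CL}, Beckner \cite{Beckner}]\label{euclid}
Let $F$ be a probability density on $\mathbb R^N$ such that $F\ln F$ and $F\ln(1+|z|^2)$ are integrable. Then
$$\int F\ln F\,dz+a\iint F(z)F(z')\ln|z-z'|^2\,dz\,dz'\ge\ln\frac{\Gamma(2a)}{\pi^a\Gamma(a)}+a\big(\psi(a)-\psi(2a)\big).$$
\end{lemma}

We also need the following integral, which is computed in Appendix \ref{appB}.

\begin{lemma}\label{average}
Let $v\in X$, and let $Q\in\cJ$ satisfy $Q^2=Q$ and $\tr Q=j\in\{1,2\}$. Then
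$$(n+1)\int_X\la e,v\ra\ln\la e,Q\ra\,de=\psi(jb)-\psi(\ell)+\frac{\la v,Q^\circ\ra}{jb}.$$
\end{lemma}

These two lemmas give a lower bound for $\cF_a$ which is valid for all densities. Put
\begin{equation*}
\delta=a\psi(2a)+a\psi(2b)-(a-b)\psi(b)-\ell\psi(\ell)-\ln\frac{\Gamma(b)\Gamma(2a)}{\Gamma(a)\Gamma(\ell)}.
\end{equation*}

\begin{lemma}\label{chart}
For every probability density $f$ of finite entropy and every $v\in X$,
\begin{equation}\label{chartineq}
\cF_a(f)\ge-\delta+(n-1)\la v,M^\circ\ra-\frac n2\la v,\bar L^\circ\ra.
\end{equation}
In particular $\cF_a(f)\ge-\delta$.
\end{lemma}

\begin{proof}
Fix $e\in X$. On the set $\{x:\la e,x\ra>0\}$, which has full measure, define the affine chart
$$z(x)=\nabla_e\ln\la e,x\ra\in(T_eX,g)\cong\mathbb R^N.$$
If $x=\exp_e(s\omega)$ with $\omega$ a unit vector and $0\le s<\pi$, then $z(x)=\tan(s/2)\,\omega$. Thus $z$ is a diffeomorphism onto $\mathbb R^N$, and $(1+|z|^2)^{-1}=\la e,x\ra$. The image of the normalized volume is radial, and $\la e,x\ra$ has the Beta$(b,a)$ distribution. So the image of $f\,dx$ has the density
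$$F(z)=\frac{\Gamma(\ell)}{\pi^a\Gamma(b)}\la e,x\ra^\ell f(x).$$
By \eqref{gamma}, applied at the point $e$,
$$g\big(z(x),z(y)\big)=\frac{\la e,x\circ y\ra}{\la e,x\ra\la e,y\ra}-1,$$
and therefore
$$|z(x)-z(y)|^2=\frac{\sigma(x,y)\,\la e,L(x,y)\ra}{\la e,x\ra\la e,y\ra}.$$
Define
$$\Psi(e)=a\iint\ln\la e,L(x,y)\ra f(x)f(y)-(a-b)\int\ln\la e,x\ra f(x).$$
By Lemma \ref{average} and Tonelli's theorem, both integrals are finite for almost every $e$. For such $e$, Lemma \ref{euclid} applies to $F$. Since
$$\iint f(x)f(y)\ln\sigma(x,y)=-\cE(f-1)-\kappa_0,$$
it gives
$$\cF_a(f)+\Psi(e)\ge\ln\frac{\Gamma(b)\Gamma(2a)}{\Gamma(a)\Gamma(\ell)}+a\big(\psi(\ell)-\psi(2a)\big).$$
We integrate this against the probability density $(n+1)\la e,v\ra$. By Lemma \ref{average}, the integral of $\Psi$ is
$$a\psi(2b)-(a-b)\psi(b)-b\psi(\ell)+\frac n2\la v,\bar L^\circ\ra-(n-1)\la v,M^\circ\ra,$$
and \eqref{chartineq} follows. Averaging \eqref{chartineq} over $v$ gives the last assertion.
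\end{proof}

For the projective planes the constant $\delta$ is small. With $H_k=1+\frac12+\dots+\frac1k$, its values are
\begin{equation}\label{deltas}
\begin{array}{c|l}
\mathbb{RP}^2&3\ln2-2=0.0794\ldots\\[1mm]
\mathbb{CP}^2&\frac76-\ln3=0.0680\ldots\\[1mm]
\mathbb{HP}^2&\frac{421}{210}-\ln7=0.0588\ldots\\[1mm]
\mathbb{OP}^2&8H_{15}+8H_7-4H_3-12H_{11}-\ln39=0.0532\ldots
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{center}]
Let $v\in X$ correspond to the largest eigenvalue $t=\mu_0+\frac1{n+1}$ of $M$. By \eqref{KW} and $\gamma\le a$,
\begin{equation}\label{KWv}
\la v,\bar L^\circ\ra=\Big(2-\frac\ell\gamma\Big)\mu_0\le\frac{n-1}n\mu_0.
\end{equation}

Suppose first that $n=2$. We have $\cF_a(f)\le\cF_\gamma(f)\le\cF_\gamma(1)=0$. So \eqref{chartineq} and \eqref{KWv} give $\mu_0\le2\delta$. Hence $\rho\le3\delta<0.24$ by \eqref{deltas}.

Now let $n\ge3$. For every real $c$, \eqref{line} gives
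$$0\le\big\la v,(L-c(x+y))^2\big\ra=\big\la v,\ L-2c(x+y)+c^2(x+y+2x\circ y)\big\ra.$$
Integrate against $f(x)f(y)$, use $\la v,M^2\ra=t^2$, and take $c=1/(1+t)$. Together with \eqref{KWv}, this yields
$$\frac{2t}{1+t}\le\la v,\bar L\ra\le\frac{(n-1)t+1}n,$$
that is, $(1-t)\big(1-(n-1)t\big)\ge0$. Since $f$ is a density, $t<1$. Therefore $t\le\frac1{n-1}$, and $\rho=\frac{(n+1)t-1}n\le\frac2{n(n-1)}$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{hls}}

We now bound $\Theta$ from below by its first two modes. Define a commutative product on $V$ by
$$y*z=\frac{n+1}{n-1}(y\circ z)^\circ.$$
The trilinear form $(y*z)\cdot w$ is symmetric, and $\xi*\xi=\xi$. We use the constants
\begin{equation*}
D=\dim V=n(\ell+1),\qquad B=\frac{2(n-1)}{n(\ell+2)},\qquad A=1-B-\frac1D,
\end{equation*}
and, from \eqref{kappa},
$$\theta_0=\frac{\kappa_2}{\kappa_1}=\frac{b+1}{(a+1)(\ell+1)}.$$
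When $m\ne0$ we put
$$\zeta=\frac{m\cdot(m*m)}{r^2},\qquad s=\frac{|m*m|^2}{r^2}.$$
The Cauchy-Schwarz inequality gives $s\ge\zeta^2$.

\begin{lemma}\label{lower}
Let $f$ be a continuous probability density with $m\ne0$. Then for $0\le\theta\le\theta_0$,
\begin{equation}\label{lowerineq}
\frac\Theta{\kappa_1}\ge(1-r^2)^2+DBr^2(1-2\zeta+s)+\theta Dr^2\big[A-(2A+2B+\theta)r^2+2Bs\big].
\end{equation}
Moreover,
\begin{equation}\label{zeta}
r^2\le\rho\big(n\rho-(n-1)\zeta\big),\qquad\zeta\le\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $y,z\in V$ and $q=(y\cdot\xi)(z\cdot\xi)$. By \eqref{grad} and \eqref{gamma},
$$(\Delta+\lambda_2)q=\frac{2(n-1)}n(y*z)\cdot\xi+\frac2n\,y\cdot z.$$
Here $\lambda_2=2(\ell+1)$ and $\lambda_2-\lambda_1=\ell+2$. It follows that
\begin{equation}\label{decomp}
(z\cdot\xi)\,\xi=\frac zD+B\,z*\xi+G_z,
\end{equation}
where the components of $G_z$ lie in $\cH_2$. In particular $\int\xi\otimes\xi=\mathrm{Id}/D$.

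Let $T_z$ be the symmetric operator $y\mapsto z*y$ on $V$. Then
$$\tr T_z=D\int\xi\cdot(z*\xi)=D\int z\cdot\xi=0.$$
Pairing \eqref{decomp} with $y*\xi$ and integrating, we get $B\tr(T_yT_z)=y\cdot z$. Taking $L^2$ norms in \eqref{decomp} then gives $\|G_z\|^2=A|z|^2/D$.

Let $h=(\xi-m)f$, and let $h^{(k)}$ be its component of degree $k$. Then
\begin{equation}\label{modes}
\frac\Theta{\kappa_1}\ge\|h^{(1)}\|^2+\theta\|h^{(2)}\|^2.
\end{equation}
We have $h^{(1)}=D\,S\xi$, where $S=\int(\xi-m)\otimes(\xi-m)f$ is the covariance of $\xi$. Put $w=m-m*m$. Then $\tr S=1-r^2$ and $\tr(ST_z)=z\cdot w$. Hence
$$S=\frac{1-r^2}D\,\mathrm{Id}+BT_w+S',$$
where $S'$ is orthogonal to $\mathrm{Id}$ and to every $T_z$ in the Hilbert-Schmidt inner product. Let $\eta=m\cdot S'm/r^2$. The Hilbert-Schmidt norm of $S'$ is at least $|\eta|$, and $|w|^2=r^2(1-2\zeta+s)$. Therefore
\begin{equation}\label{mode1}
\|h^{(1)}\|^2=D\tr S^2\ge(1-r^2)^2+DBr^2(1-2\zeta+s)+D\eta^2.
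\end{equation}

For the second mode we test against $G_m$. By \eqref{decomp} and the decomposition of $S$,
\begin{align*}
\int h\cdot G_m&=r^2-r^4-m\cdot Sm-B\,m\cdot w\\
&=r^2(1-r^2)\Big(1-\frac1D\Big)-B\,w\cdot(m+m*m)-\eta r^2\\
&=r^2\big[A-(A+B)r^2+Bs-\eta\big].
\end{align*}
Consequently
\begin{equation}\label{mode2}
\|h^{(2)}\|^2\ge2D\int h\cdot G_m-D^2\|G_m\|^2=Dr^2\big[A-2(A+B)r^2+2Bs-2\eta\big].
\end{equation}
Since $\eta^2-2\theta r^2\eta\ge-\theta^2r^4$, inequality \eqref{lowerineq} follows from \eqref{modes}, \eqref{mode1} and \eqref{mode2}.

Finally, let $\mu_0\ge\dots\ge\mu_n$ be the eigenvalues of $m$, and let $p_j=\sum_i\mu_i^j$, so that $p_1=0$. Expanding $\sum_i(\mu_0-\mu_i)(\mu_i+c)^2\ge0$ with $c=p_2/((n+1)\mu_0)$ gives
$$\frac{p_3}{p_2}\le\mu_0-\frac{p_2}{(n+1)\mu_0}.$$
As $\zeta=\frac{n+1}{n-1}\frac{p_3}{p_2}$ and $r^2=\frac{n+1}np_2$, this is the first inequality in \eqref{zeta}. The second follows from it, because $0<\rho\le r$.
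\end{proof}

\begin{proof}[Proof of Theorem \ref{hls}]
Let $0<\gamma\le a$ and let $f$ be a minimizer of $\cF_\gamma$. We claim that $f=1$.

We first show that $m=0$. Suppose not. Comparing \eqref{upper} with \eqref{lowerineq} and dividing by $r^2$, we get, for $0\le\theta\le\theta_0$,
\begin{equation}\label{final}
\frac{n+1}2\ge r^2+DB(1-2\zeta+s)+\theta D\big[A-(2A+2B+\theta)r^2+2Bs\big]=:R.
\end{equation}
We derive a contradiction in three cases.

\smallskip
\emph{Case 1: $n\ge4$.} Take $\theta=0$. Since $\ell\ge\frac52$, we have $DB=2(n-1)\frac{\ell+1}{\ell+2}\ge\frac{14}9(n-1)$. By Theorem \ref{center} and \eqref{zeta}, $\zeta\le\frac16$. Thus
$$R\ge DB(1-\zeta)^2\ge\frac{14}9\cdot\frac{25}{36}(n-1)>n-1>\frac{n+1}2.$$

\smallskip
In the other two cases we take $\theta=\theta_0$. The constants are as follows.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc|cccc}
&\mathbb{RP}^3&\mathbb{CP}^3&\mathbb{HP}^3&\mathbb{RP}^2&\mathbb{CP}^2&\mathbb{HP}^2&\mathbb{OP}^2\\\hline
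D&9&15&27&5&8&14&26\\
\theta_0&\frac15&\frac1{10}&\frac1{21}&\frac3{10}&\frac16&\frac3{35}&\frac5{117}\\
DB&3&\frac{10}3&\frac{18}5&\frac{10}7&\frac85&\frac74&\frac{13}7\\
\theta_0DA&1&\frac{16}{15}&\frac{16}{15}&\frac{27}{35}&\frac9{10}&\frac{27}{28}&\frac{90}{91}
\end{array}
$$

\emph{Case 2: $n=3$.} Here $DB\ge3$, $\theta_0DA\ge1$ and
$$\theta_0D(2A+2B+\theta_0)\le\theta_0D(2+\theta_0)<4.$$
By Theorem \ref{center}, $\rho\le\frac13$. So \eqref{zeta} gives $\zeta\le\frac13$ and $3r^2\le1-2\zeta$. Hence
$$R>3(1-\zeta)^2+1-3r^2\ge3(1-\zeta)^2+2\zeta=2+(1-3\zeta)(1-\zeta)\ge2.$$

\emph{Case 3: $n=2$.} Three real numbers with $p_1=0$ satisfy $p_4=\frac12p_2^2$. This gives $|m*m|=r^2$, that is, $s=r^2$. Therefore
$$R=DB(1-2\zeta)+\theta_0DA+r^2\big[1+DB-2\theta_0DA-\theta_0^2D\big].$$
In each of the four columns, $2\theta_0DA+\theta_0^2D<2.1<1+DB$. By Theorem \ref{center} and \eqref{zeta}, $\zeta\le0.24$. Hence
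$$R\ge\frac{10}7\cdot0.52+\frac{27}{35}=\frac{53}{35}>\frac32.$$

\smallskip
Each case contradicts \eqref{final}, so $m=0$. Now write $\xi f=\xi+\xi(f-1)$. Since $K\xi=\kappa_1\xi$ and $\int|\xi|^2(f-1)=0$, we have
$$\Theta=\kappa_1+\sum_{i=1}^D\cE\big(\xi_i(f-1)\big),$$
where the $\xi_i$ are the coordinates of $\xi$ in an orthonormal basis. On the other hand, $\Theta\le\kappa_1$ by \eqref{upper}. All eigenvalues of $K$ are positive, so $f=1$. This proves the claim.

By Lemma \ref{exist} and the claim, $\cF_\gamma\ge0$ for $0<\gamma<a$. Letting $\gamma\to a$ gives $\cF_a\ge0$. If $\cF_a(f)=0$, then $f$ is a minimizer of $\cF_a$, and the claim gives $f=1$.

For the optimality, let $f_\varepsilon$ be the uniform density on $\{x:\sigma(x,e)<\varepsilon\}$. Then $\Ent(f_\varepsilon)=a\ln\frac1\varepsilon+O(1)$. Since $\sqrt{2\sigma}$ is the Euclidean distance in $\cJ$, any two points of this set satisfy $\sigma\le4\varepsilon$. So $\cE(f_\varepsilon-1)\ge\ln\frac1{4\varepsilon}-\kappa_0$, and $\cF_\gamma(f_\varepsilon)\to-\infty$ as $\varepsilon\to0$ for every $\gamma>a$.
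\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w=N(u-\bar u)$, with components $w_k\in\cH_k$. Then
$$\frac N\Lambda J_\alpha(u)=\frac\alpha{4a}\sum_{k\ge1}\frac{\|w_k\|^2}{\kappa_k}-\ln\int e^w.$$
Suppose that $e^w\in L^2$, and put $f=e^w/\int e^w$. By Theorem \ref{hls},
\begin{equation}\label{dual}
\ln\int e^w=\int fw-\Ent(f)\le\int(f-1)w-a\,\cE(f-1)\le\frac1{4a}\sum_{k\ge1}\frac{\|w_k\|^2}{\kappa_k}.
\end{equation}
This proves $J_1\ge0$ for smooth functions, and by Fatou's lemma on all of $H^{N/2}(X)$. In particular $e^w\in L^2$ for every $w\in H^{N/2}(X)$, so \eqref{dual} always applies. Equality in \eqref{dual} forces $f=1$, that is, $u$ is constant. The case $\alpha>1$ follows since $P_X\ge0$.

If $0<\alpha<1$, let $\gamma=a/\alpha$ and $w=2\gamma K(f_\varepsilon-1)$. Jensen's inequality gives $\ln\int e^w\ge\int f_\varepsilon w-\Ent(f_\varepsilon)$. Hence $\frac N\Lambda J_\alpha(w/N)\le\cF_\gamma(f_\varepsilon)\to-\infty$.
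\end{proof}

Corollary \ref{cp2} follows, because the functional there is $\frac34J_{4\beta/3}$.

\begin{remark}
For $n\ge3$ we used only the equation \eqref{EL} and the non-negativity of the second variation. So in this case every positive $C^1$ stable critical point of $\cF_\gamma$ with $0<\gamma\le a$ is constant.
\end{remark}

\appendix
\section{Proof of Lemma \ref{exist}}\label{appA}

We use the bound $\cF_a\ge-\delta$ from Lemma \ref{chart}, whose proof does not involve minimizers. Note that $\sigma(\cdot,y)^{-p}$ is integrable for $p<a$.

\begin{proof}[Proof of Lemma \ref{exist}]
Young's inequality gives
$$\frac a2K(x,y)f(y)\le f(y)\ln_+f(y)+\sigma(x,y)^{-a/2}.$$
Multiplying by $f(x)$ and integrating, we obtain
\begin{equation}\label{diag}
\frac a2\iint_{\sigma<\varepsilon}K(x,y)f(x)f(y)\le\Big(\sup_y\int_{\sigma(\cdot,y)<\varepsilon}f\Big)\int f\ln_+f+\iint_{\sigma<\varepsilon}\sigma^{-a/2}.
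\end{equation}
Thus $\cE(f)$ is finite when $\Ent(f)$ is finite. Also $K=\sum_{j\ge1}\la x,y\ra^j/j$ is a sum of non-negative, positive semi-definite kernels. So $\cE(f-f')\ge0$ for any two densities $f,f'$ of finite entropy.

For $\gamma<a$ we have $\cF_\gamma\ge(1-\frac\gamma a)\Ent-\frac\gamma a\delta$. A minimizing sequence therefore has bounded entropy. It is uniformly integrable, and a subsequence converges weakly in $L^1$. Along this sequence the right side of \eqref{diag} tends to zero uniformly as $\varepsilon\to0$. Since the kernel $\min(K,\ln\frac1\varepsilon)$ is continuous, $\cE$ passes to the limit. The entropy is weakly lower semicontinuous, so the limit is a minimizer.

Now let $\gamma\le a$ and let $f$ be a minimizer. We first show, as in Brezis and Merle \cite{BM}, that $e^{pKf}\in L^1$ for all $p>0$. Write $f=f_1+f_2$, where $f_1,f_2\ge0$, $f_1$ is bounded and $0<\tau=\int f_2<a/p$. Then $Kf_1$ is bounded, and by Jensen's inequality
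$$e^{pKf_2(x)}\le\frac1\tau\int\sigma(x,y)^{-p\tau}f_2(y)\,dy,$$
which is integrable in $x$.

Hence $f_*=e^{2\gamma Kf}/\int e^{2\gamma Kf}$ lies in $L^2$. From $\cE(f_*-f)\ge0$ we get
$$\cF_\gamma(f_*)-\cF_\gamma(f)\le\Ent(f_*)-\Ent(f)-\int(f_*-f)\ln f_*=-\int f\ln\frac f{f_*}.$$
The right side is negative unless $f=f_*$. So $f=f_*\in L^2$. Then $Kf$ is bounded, and $f$ is bounded above and away from zero. Since $|\nabla_xK|\le C/\dist(x,y)$ and $N\ge2$, the function $Kf$ is $C^1$. Therefore $f$ is $C^1$ and satisfies \eqref{EL}.
\end{proof}

\section{Proof of Lemma \ref{average}}\label{appB}

\begin{proof}[Proof of Lemma \ref{average}]
Let $q(e)=\la e,Q\ra$ and $Z=\int e^\circ\ln q(e)\,de$. We claim that $q$ has the Beta$(jb,\ell-jb)$ distribution and that $Z$ is a multiple of $Q^\circ$.

If $\F\ne\mathbb O$, then $e$ is the projection onto a uniformly distributed unit vector of $\F^{n+1}$, which gives the distribution of $q$. The matrix $Z$ commutes with all unitary matrices that commute with $Q$. It is therefore a traceless combination of $Q$ and $I$. If $\F=\mathbb O$, then $n=2$, and one of $Q$ and $I-Q$ is a point $x$ of $X$. So $q$ equals $1-\sigma(e,x)$ or $\sigma(e,x)$, and it has the stated distribution. A kernel depending only on $\sigma$ acts on $\cH_1$ as a scalar, so $Z$ is a multiple of $x^\circ=\pm Q^\circ$. This proves the claim.

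The Beta distribution gives $\int\ln q=\psi(jb)-\psi(\ell)$ and
$$\la Z,Q\ra=\int\Big(q-\frac{jb}\ell\Big)\ln q=\frac{jb}\ell\Big(\frac1{jb}-\frac1\ell\Big)=\frac{\ell-jb}{\ell^2}.$$
Since $\la Q^\circ,Q\ra=j(\ell-jb)/\ell$, we find $Z=Q^\circ/(j\ell)$. The lemma now follows from $(n+1)\la e,v\ra=1+\frac\ell b\la e^\circ,v\ra$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. 128 (1988), 385--398.

\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BCY} T. Branson, S.-Y. A. Chang and P. Yang, \emph{Estimates and extremals for zeta function determinants on four-manifolds}, Comm. Math. Phys. 149 (1992), 241--262.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

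\bibitem{CL} E. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CY87} S.-Y. A. Chang and P. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987), 215--259.

\bibitem{CY95} S.-Y. A. Chang and P. Yang, \emph{Extremal metrics of zeta function determinants on 4-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Fontana} L. Fontana, \emph{Sharp borderline Sobolev inequalities on compact Riemannian manifolds}, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. 176 (2012), 349--381.

\bibitem{Gangolli} R. Gangolli, \emph{Positive definite kernels on homogeneous spaces and certain stochastic processes related to L\'evy's Brownian motion of several parameters}, Ann. Inst. H. Poincar\'e Sect. B 3 (1967), 121--226.

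\bibitem{GLWY} C. Gui, T. Li, J. Wei and Z. Ye, \emph{A positive answer to the generalized Chang-Yang conjecture on $\mathbb S^N$}, arXiv:2608.13497.

\bibitem{GM} C. Gui and A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018), 1169--1204.

\bibitem{KW} J. Kazdan and F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973), 427--450.

\bibitem{LL} C.-S. Lin and M. Lucia, \emph{Uniqueness of solutions for a mean field equation on torus}, J. Differential Equations 229 (2006), 172--185.

\bibitem{Okikiolu} K. Okikiolu, \emph{Extremals for logarithmic Hardy-Littlewood-Sobolev inequalities on compact manifolds}, Geom. Funct. Anal. 17 (2008), 1655--1684.

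\bibitem{Onofri} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. 86 (1982), 321--326.

\bibitem{Vetois} J. V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal. 61 (2024), 485--500.

\end{thebibliography}

\end{document}
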